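# All-order corrections to heavy-quark jet quenching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resum the corrections to heavy-quark jet quenching caused by gluons radiated early in the medium. They were previously known at first order in the double-logarithmic approximation. We solve the non-linear collimator equation with a dead cone and show that exponentiating the first-order term always underestimates the suppression. We then keep the exact angular dependence and resum the single logarithms of the energy. The ratio of heavy- to light-quark jet suppression is independent of the jet radius and obeys a linear equation, whose dead-cone kernel we diagonalize in the quark rest frame. For weak quenching we obtain the ratio as an explicit series, valid for any $N_c$, and prove that it exceeds one for every mass and to all orders. The mass effect persists, with a calculable tail, when the dead cone is narrower than the coherence angle.

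## I. Introduction

A jet produced in a heavy-ion collision starts to branch before it interacts with the plasma. Each branch that the medium resolves then loses energy by BDMPS-Z radiation [1,2], so the jet is more suppressed than the parton that initiated it. A medium of length $L$ and transport coefficient $\hat q$ resolves angles above $\theta_c\sim(\hat qL^3)^{-1/2}$. A quark of mass $m$ brings in a second angle,

$$\Theta_0=m/p_T .\tag{1}$$

This dead cone reduces the induced radiation of the quark itself [3,4]. It also removes some of the branches, which is the effect studied here.

For massless jets, Mehtar-Tani and Tywoniuk collected the quenching of the branches into a collimator function obeying a non-linear equation [5,6]. This equation and related generating functions have been used in phenomenology [7,8]. Recently Caucal, Eisenberg and Mehtar-Tani [9] replaced the sharp cut at $\theta_c$ by the full angular dependence. They showed that the medium sets the initial condition of the Banfi–Marchesini–Smye (BMS) equation [10]. Their partons are light-like. Massive BMS evolution has been treated in the vacuum by Monte Carlo methods [11].

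For heavy quarks, Blok and Tywoniuk [12] computed the first-order collimator in the double-logarithmic approximation (DLA) and identified the scale $m_*=(\hat qL)^{1/2}$. They approximated higher orders by exponentiation and left the massive evolution equation unsolved. In their result, the mass dependence of quarks with $m>m_*$ ends at $\Theta_0=\theta_c$. We know of no later resummation of this quantity.

We go beyond Refs. [9,12] in three ways.

1. We solve the massive DLA problem to all orders, for any mass and $p_T$, in Eqs. (5)–(8).
2. We resum $(\alpha_s\ln m/m_*)^k$ with exact dependence on $\Theta_0/\theta_c$. The heavy-to-light ratio is independent of the jet radius, Eq. (16), and the massive dipole is expressed through the massless one, Eq. (20).
3. For weak quenching we solve for this ratio explicitly, Eq. (23), and prove the mass ordering, Eq. (24).

Section II fixes the medium input. Sections III and IV contain the two resummations, and Sec. V the conclusions. The color algebra, the series coefficients and the proof of the ordering are in Appendices A, B and C.

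## II. Quenching factors

For a spectrum falling as $p_T^{-n}$, a quenching factor is the Laplace transform of an energy-loss distribution, evaluated at $n/p_T$ [2]. Let $\bar\alpha=\alpha_sC_F/\pi$, $\bar\alpha_A=\alpha_sN_c/\pi$ and $\omega_c=\hat qL^2$. A single quark and a single gluon have

$$\mathcal Q_q=e^{-\kappa},\qquad \mathcal Q_g=e^{-u_0},\qquad \kappa=2\bar\alpha\sqrt{\pi n\omega_c/p_T},\qquad u_0=\kappa N_c/C_F .$$

A quark jet of radius $R$ has the quenching factor $\mathcal Q_q\,\mathcal C(p_T,R|m)$, which defines the collimator $\mathcal C$.

At large $N_c$, a singlet dipole of opening angle $\theta$ has the quenching factor $S_0=1-N_0$, where [5]

$$N_0(\theta)=2\kappa\int_0^1d\zeta\,e^{-2\kappa(1-\zeta)}\Big[1-e^{-\zeta^3\theta^2/\theta_c^2}\Big],\qquad \theta_c^2=\frac{12}{\hat qL^3}.\tag{2}$$

The mass changes $\kappa$ by a term of order $\bar\alpha(\Theta_0/\theta_c)^{2/3}$ [3,12]. This term has no logarithm and is small compared with $\kappa$ when $p_T/n\ll(\hat q/\Theta_0^4)^{1/3}$. We assume this condition and omit the term. We also leave out $g\to Q\bar Q$ and compare flavors at equal $n$.

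## III. Heavy-quark collimator function in the DLA

### A. Solution of the evolution equation

Let $Y=\ln(\omega/\omega_c)$, $\eta=\ln(\theta/\theta_c)$ and $\xi=Y+\frac43\eta$, ignoring numerical factors inside logarithms. A gluon is vacuum-like and resolved if $\eta>0$ and $\xi>0$ [6]. We denote this constraint by $\vartheta_{\rm res}$.

Let $e^{-u(\omega,\theta)}$ be the quenching factor of a gluon together with its radiation below the angle $\theta$. In the soft limit, the equation of Ref. [6] is linear in the collimator of the emitter and can be integrated. With the dead-cone cut of Ref. [12] it gives

$$\ln\mathcal C(p_T,R|m)=-2\bar\alpha\int_{\Theta_0}^R\frac{d\theta}{\theta}\int^{p_T}\frac{d\omega}{\omega}\,\vartheta_{\rm res}\big[1-e^{-u(\omega,\theta)}\big],\tag{3}$$

$$u(\omega,\theta)=u_0+2\bar\alpha_A\int^\theta\frac{d\theta'}{\theta'}\int^\omega\frac{d\omega'}{\omega'}\,\vartheta_{\rm res}\big[1-e^{-u(\omega',\theta')}\big].\tag{4}$$

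The two integrands coincide. Hence, for $\Theta_0<R$,

$$\mathcal C(p_T,R|m)=\frac{\mathcal C(p_T,R|0)}{\mathcal C(p_T,\Theta_0|0)}=\exp\Big\{-\frac{C_F}{N_c}\big[u(p_T,R)-u(p_T,\Theta_0)\big]\Big\}.\tag{5}$$

This is the quenching analog of the dead-cone relation for multiplicities [13].

For $\omega<\omega_c$ the integration region is a triangle, and $u$ depends only on $\xi$. Equation (4) becomes $u''=\frac32\bar\alpha_A(1-e^{-u})$, with $u(0)=u_0$ and $u'(0)=0$. As for the multiplicity generating function [14], it has a first integral, which gives

$$\sqrt{3\bar\alpha_A}\;\xi=\int_{u_0}^{u}\frac{du'}{\sqrt{u'-u_0+e^{-u'}-e^{-u_0}}}.\tag{6}$$

For $p_T<\omega_c$, Eqs. (5) and (6) are the complete solution. The dead cone sits at $\xi=\frac13\ln[m^4/(\hat qp_T)]$, and $u=u_0$ if this is negative.

For general $\omega$, iterate Eq. (4) starting from $u^{(0)}=u_0$. Let $A_k$ be the $k$-fold iterated integral of unity over the resolved region:

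$$A_k=\Big(\frac34\Big)^k\frac{\xi^{2k}}{(2k)!}\quad(Y\le0),\qquad A_k=\sum_{j=0}^k\Big(\frac43\Big)^{k-j}\frac{Y^j\eta^{2k-j}}{j!\,(2k-j)!}\quad(Y\ge0),\tag{7}$$

with $A_k=0$ outside that region. These expressions satisfy $\partial_Y\partial_\eta A_k=A_{k-1}$, match at $Y=0$, and obey the boundary conditions. Ordering the $k$ points in angle alone gives $A_k\le A_1^k/k!$.

For $u\ge u_0$ the function $1-e^{-u}$ increases with slope at most $\mathcal Q_g$. By induction the iterates increase, and

$$0\le u-u^{(k)}\le(1-\mathcal Q_g)\sum_{j>k}\mathcal Q_g^{\,j-1}(2\bar\alpha_A)^jA_j .\tag{8}$$

The iteration therefore converges factorially at every $p_T$ and $R$.

### B. Comparison with exponentiation

Write $\Delta A_k=A_k(p_T,R)-A_k(p_T,\Theta_0)$. The approximation of Ref. [12] amounts to setting $u=u_0$ in Eq. (3). Since $u_0<u<\infty$ in the resolved region,

$$e^{-2\bar\alpha\Delta A_1}<\mathcal C<e^{-2\bar\alpha(1-\mathcal Q_g)\Delta A_1}\tag{9}$$

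whenever $\Delta A_1>0$. The exponentiated result is the upper bound. It first fails at second order:

$$\ln\mathcal C=-2\bar\alpha(1-\mathcal Q_g)\big[\Delta A_1+2\bar\alpha_A\mathcal Q_g\,\Delta A_2+\dots\big].\tag{10}$$

For weak quenching, linearizing Eq. (4) gives $\ln\mathcal C=-\kappa\sum_{k\ge1}(2\bar\alpha_A)^k\Delta A_k$. Exponentiation retains only the term $k=1$.

## IV. Heavy-quark collimator function with exact angular dependence

### A. Evolution of a massive dipole

The DLA does not describe the region $\Theta_0\sim\theta_c$, where the mass effect turns off. There the angular logarithms are absent, but the energy logarithm remains. We resum all powers of

$$\tau=\int_{\omega_0}^{p_T}\frac{d\omega}{\omega}\,\bar\alpha_A$$

at fixed ratios of angles. At this accuracy the running of the coupling is absorbed in $\tau$.

Gluons at $\theta\sim\theta_c$ form inside the medium when $\omega>\omega_c$. In the hierarchy of Ref. [12] we therefore take $\omega_0=\omega_c$, which gives $\tau\simeq\bar\alpha_A\ln(m/m_*)$ for $\Theta_0\sim\theta_c$. Reference [9] uses $\omega_0=p_T/n$. Our results as functions of $\tau$ hold for either choice.

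We describe directions by two-dimensional angles. The quark is at the origin and its color partner at $\mathbf y$. The squared eikonal current for emission at $\mathbf z$ is

$$K_m=\Big|\frac{\mathbf z}{z^2+\Theta_0^2}-\frac{\mathbf z-\mathbf y}{(\mathbf z-\mathbf y)^2}\Big|^2=\frac{y^2+\Theta_0^2}{(z^2+\Theta_0^2)(\mathbf z-\mathbf y)^2}-\frac{\Theta_0^2}{(z^2+\Theta_0^2)^2}.\tag{11}$$

At large $N_c$, massless dipoles obey [9]

$$\partial_\tau S(\mathbf x,\mathbf y)=\int\frac{d^2z}{2\pi}\frac{(\mathbf x-\mathbf y)^2}{(\mathbf x-\mathbf z)^2(\mathbf z-\mathbf y)^2}\big[\vartheta_R\,S(\mathbf x,\mathbf z)S(\mathbf z,\mathbf y)-S(\mathbf x,\mathbf y)\big],\tag{12}$$

where $\vartheta_R$ requires $|\mathbf z|<R$. An emission splits the dipole containing the heavy quark into a massive and a massless dipole, so

$$\partial_\tau S_m(\mathbf y)=\int\frac{d^2z}{2\pi}K_m\big[\vartheta_R\,S_m(\mathbf z)S(\mathbf z,\mathbf y)-S_m(\mathbf y)\big].\tag{13}$$

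Both functions start from $S_0$ in the medium and from $1$ in the vacuum. The nuclear modification factor is the medium solution divided by the vacuum one, with $\mathbf y$ far outside the cone.

### B. The heavy-to-light ratio

Define $\rho(\mathbf y)=S_m(\mathbf y)/S(\mathbf 0,\mathbf y)$ and $h=\vartheta_R\,S(\mathbf 0,\mathbf z)S(\mathbf z,\mathbf y)/S(\mathbf 0,\mathbf y)$. Equations (12) and (13) give exactly

$$\partial_\tau\rho(\mathbf y)=\int\frac{d^2z}{2\pi}\Big\{K_m\,h\,[\rho(\mathbf z)-\rho(\mathbf y)]+(K_0-K_m)(1-h)\,\rho(\mathbf y)\Big\},\tag{14}$$

with $\rho=1$ at $\tau=0$. Here $K_0$ is Eq. (11) at $m=0$, and

$$K_0-K_m=\frac{\Theta_0^2}{z^2(z^2+\Theta_0^2)}\,\frac{y^2-z^2}{(\mathbf y-\mathbf z)^2}+\frac{\Theta_0^2}{(z^2+\Theta_0^2)^2}.\tag{15}$$

Let $\Theta_0\ll R$ and expand in $\tau$. At each order the dipole amplitudes grow at most as powers of logarithms. Suppose that, through some order, $\rho(\mathbf y)$ tends to an $R$-independent constant for $|\mathbf y|\gg\Theta_0$, up to power corrections. Then:

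- The region $|\mathbf z|\gg\Theta_0$ is power suppressed in Eq. (14). For the first term this follows from the hypothesis, and for the second from Eq. (15).
- For $|\mathbf z|\lesssim\Theta_0$ we have $S(\mathbf z,\mathbf y)/S(\mathbf 0,\mathbf y)\to1$. Hence $h\to S(\mathbf 0,\mathbf z)$, and $\mathbf y$ drops out.
- A dipole of size $|\mathbf z|$ near the axis radiates out of the cone at a rate $O(z^2/R^2)$, so $R$ drops out too.

The next order therefore has the same property, and we may send $R\to\infty$ in Eq. (14). In the vacuum this gives $S=\rho=1$. Up to powers of $\Theta_0/R$, we conclude that

$$\frac{R_{AA}^{\text{heavy jet}}}{R_{AA}^{\text{light jet}}}=\rho_\infty(\tau,\Theta_0/\theta_c,\kappa),\qquad \rho_\infty\equiv\lim_{|\mathbf y|\to\infty}\rho(\mathbf y).\tag{16}$$

The jet radius and the vacuum non-global logarithms have cancelled.

At first order, Eq. (14) involves

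$$F(x)=\int_0^\infty\! ds\,\frac{(1+2s)(1-e^{-xs})}{s(1+s)^2}=\ln x+\gamma_E+(1+x)e^xE_1(x),$$

where $E_1$ is the exponential integral. For any $\kappa$,

$$\rho_\infty=1+\tau\kappa\int_0^1d\zeta\,e^{-2\kappa(1-\zeta)}F\big(\zeta^3\Theta_0^2/\theta_c^2\big)+O(\tau^2).\tag{17}$$

At large $x$, $F\simeq\ln x+\gamma_E+1$. This reproduces the mass dependence of the $\ln(p_T/\omega_c)$ term of Ref. [12] and fixes the constant accompanying $\ln(\Theta_0/\theta_c)$. At small $x$, $F\simeq2x\ln(1/x)$, whereas the DLA gives zero.

### C. The dead-cone kernel in the rest frame

Stereographic projection is a familiar tool for massless BMS evolution [15]. Here we project on the sphere of directions in the rest frame of the heavy quark. Set

$$t=\frac{\Theta_0^2}{y^2+\Theta_0^2},$$

so that the polar angle has cosine $1-2t$. A distant partner sits at the pole $t=0$. The solid angle, and the angle $\psi$ between $\mathbf y$ and $\mathbf z$, are given by

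$$\frac{d\Omega}{4\pi}=\frac{\Theta_0^2\,d^2z}{\pi(z^2+\Theta_0^2)^2},\qquad \sin^2\frac\psi2=\frac{\Theta_0^2(\mathbf y-\mathbf z)^2}{(y^2+\Theta_0^2)(z^2+\Theta_0^2)}.$$

Substitution in Eq. (11) yields $K_m\,d^2z/2\pi=\cot^2(\psi/2)\,d\Omega/8\pi$. The operator $\mathcal Lf(\mathbf y)=\int\frac{d^2z}{2\pi}K_m[f(\mathbf z)-f(\mathbf y)]$ is thus rotationally invariant. On functions of $t$ it reads

$$\mathcal Lf(t)=\frac12\int_0^1dt'\Big(\frac1{|t-t'|}-1\Big)[f(t')-f(t)].\tag{18}$$

Its eigenfunctions are the spherical harmonics, with eigenvalues $-\lambda_\ell$. We have $\lambda_0=0$ and

$$\lambda_\ell=\frac14\int_{-1}^1dc\,\frac{1+c}{1-c}\,[1-P_\ell(c)]=H_\ell-\frac12\qquad(\ell\ge1),\tag{19}$$

where $H_\ell=\sum_{k\le\ell}1/k$. We used $\int_{-1}^1dc\,(1-P_\ell)/(1-c)=2H_\ell$.

The color partner of the quark therefore performs an isotropic Lévy flight on the sphere, with known propagator $e^{\tau\mathcal L}$. Each jump leaves behind a massless dipole. Conditioning on the first jump shows that Eq. (13) is solved by

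$$S_m(\tau,\mathbf y)=\Big\langle S_0(\mathbf y_\tau)\prod_j\vartheta_R(\mathbf y_j)\,S(\tau-\tau_j;\mathbf y_{j-1},\mathbf y_j)\Big\rangle .\tag{20}$$

The average is over flights starting at $\mathbf y$ and ending at $\mathbf y_\tau$, with jumps $\mathbf y_{j-1}\to\mathbf y_j$ at times $\tau_j$. Small jumps cause no divergence, because $1-S$ vanishes as a power of the dipole size. Equation (20) holds for every $\kappa$.

### D. Weak quenching

At first order in $\kappa$, write $S=1-N$, $S_m=1-N_m$ and $\ln\rho=\delta=N-N_m$. The massless amplitude obeys the BFKL equation [16], and

$$\partial_\tau N_m=\mathcal LN_m+s,\qquad s(\mathbf y)=\int\frac{d^2z}{2\pi}K_m\,N(|\mathbf z-\mathbf y|).\tag{21}$$

Appendix A shows that these linear equations are exact in $N_c$.

Take first the initial condition $(\theta/\Theta_0)^{2\gamma}$ with $0<\mathrm{Re}\,\gamma<1$. Then $N$ and $s$ grow as $e^{\chi\tau}$, where

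$$\chi(\gamma)=\int_0^1dx\,\frac{x^{\gamma-1}+x^{-\gamma}-2}{1-x}$$

is the BFKL eigenvalue. Let $a_\ell$ and $b_\ell$ be the integrals of $N$ and $s$ at $\tau=0$ against $P_\ell(1-2t)\,dt$. They are finite sums of Gamma functions, given in Eq. (B2). By Eqs. (19) and (21), the corresponding moment of $N_m$ is

$$a_\ell\,e^{-\lambda_\ell\tau}+b_\ell\,\frac{e^{\chi\tau}-e^{-\lambda_\ell\tau}}{\chi+\lambda_\ell}.$$

Subtracting this from $a_\ell e^{\chi\tau}$ and summing at the pole gives

$$D(\gamma,\tau)=\sum_{\ell=0}^\infty(2\ell+1)\Big[a_\ell-\frac{b_\ell}{\chi+\lambda_\ell}\Big]\big(e^{\chi\tau}-e^{-\lambda_\ell\tau}\big).\tag{22}$$

Since $\delta$ is continuous on the sphere, the series is Abel summable to its value at the pole. Inserting the Mellin representation of Eq. (2) at order $\kappa$, we obtain

$$\boxed{\;\ln\rho_\infty=2\kappa\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{d\gamma}{2\pi i}\,\frac{\Gamma(1-\gamma)}{\gamma(1+3\gamma)}\Big(\frac{\Theta_0^2}{\theta_c^2}\Big)^{\gamma}D(\gamma,\tau)\;}\tag{23}$$

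to all orders in $\tau$, with exact dependence on $\Theta_0/\theta_c$ and $N_c$.

The sign of this expression is not evident. The kernel difference (15) changes sign, and a massive dipole narrower than $\Theta_0$ radiates more than a massless dipole of the same size. Nevertheless, we prove in Appendix C that, at order $\kappa$,

$$\ln\rho_\infty>0\qquad\text{for all }\tau>0\text{ and }\Theta_0>0 .\tag{24}$$

The proof requires only that $N_0$ be a positive superposition of functions $1-e^{-\beta\theta^2}$. It therefore also covers an expanding medium in the multiple-soft-scattering approximation.

### E. Scale analysis

For real $\gamma$ and large $\chi\tau$, we have $D\simeq c(\gamma)e^{\chi\tau}$, where

$$c(\gamma)=\sum_\ell(2\ell+1)\Big[a_\ell-\frac{b_\ell}{\chi+\lambda_\ell}\Big]>0 .\tag{25}$$

Positivity follows from Appendix C, because $\theta^{2\gamma}$ is a superposition of the required kind.

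For $\Theta_0\ll\theta_c$ at fixed $\tau$, the saddle point of Eq. (23) approaches $\gamma=1$. Appendix B gives the limit of $c$ there, and we find

$$\ln\rho_\infty\simeq2e^2E_1(2)\,N(\tau,\Theta_0)\approx0.72\,N(\tau,\Theta_0).\tag{26}$$

Up to powers of the logarithm, $N\propto(\Theta_0/\theta_c)^2\exp\big[2\sqrt{\tau\ln(\theta_c^2/\Theta_0^2)}\big]$. At the point where the DLA sets the mass effect to zero, it thus crosses over into a power tail. The tail measures the quenching of a massless dipole as wide as the dead cone.

We add one asymptotic estimate, which is not proved here. At large $\tau$ the non-linear solution is expected to become a traveling wave, with a front at $\theta_c(\tau)\sim\theta_ce^{-2.44\tau}$ up to a power of $\tau$ [9,17]. The medium enters Eq. (14) only through $S$, so $\rho_\infty$ should then depend only on $\Theta_0/\theta_c(\tau)$. The critical momentum $m/\theta_c$ of Ref. [12] would move up by a factor $e^{2.44\tau}$. For bottom quarks $\tau$ is below one, and Eqs. (17) and (23) are the relevant results.

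## V. Conclusions

We have resummed the heavy-quark collimator in two approximations. In the DLA it is a ratio of two massless collimators, given by a quadrature for $p_T<\omega_c$ and by a factorially convergent iteration in general. The exponentiated first-order result is a strict upper bound.

With exact angular dependence, the heavy-to-light ratio does not depend on the jet radius when $R\gg\Theta_0$. The dead-cone kernel has the spectrum $H_\ell-\frac12$. For weak quenching this gives the explicit solution (23), the mass ordering (24) and the tail (26).

These results hold at leading-logarithmic accuracy, for the medium input of Sec. II. At finite $\kappa$, the exact-angle result still requires the massless solution of Eq. (12), and we have shown the ordering there only at first order in $\tau$. A comparison with data would also need the non-logarithmic mass corrections, gluon splitting into heavy quarks and the collision geometry.

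## Appendix A: Linear evolution at finite $N_c$

Consider a color-neutral set of partons emerging from one vertex. Rescattering before an induced emission rotates each charge $T_i$ by an adjoint Wilson line. The medium average of two such lines is the decoherence factor $e^{-\zeta^3\theta_{ij}^2/\theta_c^2}$. The large-angle emission rate is therefore proportional to $\sum_{ij}T_i\cdot T_j\,e^{-\zeta^3\theta_{ij}^2/\theta_c^2}$. Using $\sum_iT_i=0$, the quenching exponent at order $\kappa$ is the two-body operator

$$O=-\frac1{C_F}\sum_{i<j}T_i\cdot T_j\,N_{ij},$$

with $N_{ij}=N_0(\theta_{ij})$ initially.

Let $\mathbf J^a=\sum_i\mathbf j_iT_i^a$ be the soft current, where each $\mathbf j_i$ is a massive or massless eikonal current as in Eq. (11). One evolution step gives

$$\partial_\tau O=\int\frac{d^2z}{\pi N_c}\Big\{-\frac12[\mathbf J^a,[\mathbf J^a,O]]-\frac1{C_F}\sum_kN_{kz}\,if^{abc}\mathbf J^aT_k^b\mathbf J^c\Big\}.$$

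The last term comes from pairs containing the new gluon. Since $T_i+T_j$ commutes with $T_i\cdot T_j$,

$$[\mathbf J^a,[\mathbf J^a,T_i\cdot T_j]]=N_c(\mathbf j_i-\mathbf j_j)^2\,T_i\cdot T_j .$$

In the last term, contributions from three distinct lines cancel by the antisymmetry of $f^{abc}$. For the others, $if^{abc}T^aT^b=-\frac{N_c}2T^c$ and color conservation give

$$if^{abc}\mathbf J^aT_k^b\mathbf J^c=\frac{N_c}2\sum_{i\ne k}(\mathbf j_i-\mathbf j_k)^2\,T_i\cdot T_k .$$

The operator keeps its two-body form, with

$$\partial_\tau N_{ij}=\int\frac{d^2z}{2\pi}(\mathbf j_i-\mathbf j_j)^2\,[N_{iz}+N_{jz}-N_{ij}].$$

This is the BFKL equation for two massless legs, and Eq. (21) when one leg is massive. The distant partners of the quark satisfy $-\sum_jT_Q\cdot T_j=C_F$, so the normalization of Eq. (23) is also unchanged.

## Appendix B: Coefficients of the series

Set $\Theta_0=1$. We use

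$$\int\frac{d^2z}\pi\frac{|\mathbf z-\mathbf y|^{2p}}{(1+z^2)^q}=\frac{\Gamma(1+p)\Gamma(q-p-1)}{\Gamma(q)}\,{}_2F_1(-p,q-p-1;1;-y^2).$$

Applying this to both terms of Eq. (11), followed by Pfaff's transformation, gives for $N=\theta^{2\gamma}$

$$s=\frac{\pi\,t^{-\gamma}}{2\sin\pi\gamma}\Big[{}_2F_1(1-\gamma,\gamma;1;1-t)-\gamma\,{}_2F_1(-\gamma,\gamma;1;1-t)\Big].\tag{B1}$$

Write $P_\ell(1-2t)=\sum_kp_{\ell k}t^k$, with $p_{\ell k}=(-1)^k(\ell+k)!/[k!^2(\ell-k)!]$. Gauss's summation theorem gives

$$\int_0^1dt\,t^{r-1}{}_2F_1(p,q;1;1-t)=\frac{\Gamma(r)\Gamma(r+1-p-q)}{\Gamma(r+1-p)\Gamma(r+1-q)}.$$

With $N=[(1-t)/t]^\gamma$, we find

$$\begin{aligned}a_\ell&=\Gamma(1+\gamma)\sum_{k=0}^\ell p_{\ell k}\frac{\Gamma(k+1-\gamma)}{(k+1)!},\\ b_\ell&=\frac{\pi}{2\sin\pi\gamma}\sum_{k=0}^\ell p_{\ell k}\frac{\Gamma(k+1-\gamma)^2\,[(k+1)(1-\gamma)+\gamma^2]}{(k+1)!\;\Gamma(k+2-2\gamma)}.\end{aligned}\tag{B2}$$

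To take the limit $\epsilon=1-\gamma\to0$, linearize Eq. (14). This gives $\partial_\tau\delta=\mathcal L\delta+e^{\chi\tau}V$, with

$$V=\int\frac{d^2z}{2\pi}(K_0-K_m)\big[z^{2\gamma}+|\mathbf z-\mathbf y|^{2\gamma}-y^{2\gamma}\big].$$

Hence $c=(\chi-\mathcal L)^{-1}V$, evaluated at $t=0$.

For $1\ll z\ll y$, the azimuthal average of the integrand is $2z^{2\gamma-4}$, plus terms whose integral stays bounded as $\epsilon\to0$. The other regions also give bounded contributions. Thus $V=(1-t^\epsilon)/\epsilon+O(1)$. The remainder changes $c$ only by $O(\epsilon)$, because the resolvent has sup norm $1/\chi\simeq\epsilon$.

The Legendre moments of $t^\epsilon$ are $(-\epsilon)_\ell/(1+\epsilon)_{\ell+1}\simeq-\epsilon\,\ell^{-2-2\epsilon}$, and $\lambda_\ell\simeq\ln\ell$. With $x=\epsilon\ln\ell$,

$$c\to\int_1^\infty\frac{d\ell}\ell\,\frac{2\ell^{-2\epsilon}}{1/\epsilon+\ln\ell}=\int_0^\infty\frac{2e^{-2x}\,dx}{1+x}=2e^2E_1(2).$$

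## Appendix C: Proof of the mass ordering

Set $\Theta_0=1$, regard $N$ as a function of the squared angle $w$, and let $T=1/t=1+y^2$. We compare the massive dipole with a massless dipole of squared size $T$.

The difference $\tilde\delta=N(T)-N_m(\mathbf y)$ equals $\delta$ at $t=0$, because $N(T)-N(T-1)\to0$ at large $T$. It obeys

$$\partial_\tau\tilde\delta=\mathcal L\tilde\delta+U,\qquad U=\partial_\tau N(T)-\mathcal L[N(T)]-s .$$

It is non-negative initially, because $N_0$ increases. Therefore

$$\ln\rho_\infty\ge\int_0^\tau d\tau'\,\langle U(\tau-\tau')\rangle_{\tau'},\tag{C1}$$

where the average is over the flight started at $t=0$. Since $\lambda_1=\frac12$, we have $\langle t\rangle_{\tau'}=\frac12(1-e^{-\tau'/2})\le\frac12$. We show that this bound implies $\langle U\rangle>0$.

**Reduction to one exponential.** The azimuthally averaged BFKL equation is

$$\partial_\tau N(T)=\int_0^\infty\frac{T\,dw}{w|T-w|}\big[N(w)-\min(1,w/T)N(T)\big].\tag{C2}$$

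Its kernel is scale invariant and positive off the diagonal. Hence $N(\tau,w)$ is a positive superposition of rescaled copies of $N_0$. Through Eq. (C2), $U$ is a linear functional of $N$. It suffices to treat $N=1-e^{-\beta w}$ with $\beta>0$.

**An identity for $U$.** Put $g(w)=N(w)/w$. Writing Eq. (18) with $t'=1/w$ and subtracting twice it from Eq. (C2) gives

$$\partial_\tau N-2\mathcal LN=\int_0^1dw\,\frac{T[g(w)-g(T)]}{T-w}+\int_1^\infty dw\,\frac{N(w)}{w^2}+(\ln T-1)N(T).\tag{C3}$$

Averaging Eq. (11) in azimuth about $\mathbf y$ gives

$$2s=\int_0^\infty dw\,N(w)\Big[\frac{T}{w\Delta}-\frac{T+w}{\Delta^3}\Big],\qquad\Delta^2=(T-w)^2+4w .$$

Now substitute $w=Te^{\pm v}$, and define $f(v)=N(Te^v)$, $\sigma=\sinh(v/2)$ and

$$W=1-\frac{\sigma}{\sqrt{\sigma^2+t}},\qquad B=e^{v/2}[f(-v)-f(0)]+e^{-v/2}[f(v)-f(0)].$$

In these variables,

$$\partial_\tau N=\int_0^\infty\! dv\Big[\frac B{2\sigma}+f(0)\Big],\qquad 2s=\int_0^\infty\! dv\Big\{\frac{B+2f(0)\cosh\frac v2}{2\sqrt{\sigma^2+t}}+\frac{W'}2[f(v)+f(-v)]\Big\}.$$

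We integrate the last term by parts and use

$$\int_0^\infty dv\Big[\frac{\cosh(v/2)}{\sqrt{\sigma^2+t}}-1\Big]=\ln T.\tag{C4}$$

The result is

$$\partial_\tau N-2s=(1-\ln T)N(T)+\int_0^\infty dv\,W\Phi,\qquad \Phi=\frac B{2\sigma}+\frac{f'(v)-f'(-v)}2 .$$

Adding Eq. (C3), and using that $g$ decreases, we obtain

$$2U\ge\int_0^1dw\,g(w)+\int_1^\infty dw\,\frac{N(w)}{w^2}-g(T)+\int_0^\infty dv\,W\Phi .\tag{C5}$$

**A bound on $\Phi$.** Let $x=\beta T$. The quantity $B$ is a positive multiple of a second divided difference in $w$, so it is non-negative on convex functions. We have $N''\ge-\beta/(ew)$ and $N''\ge-4/(e^2w^2)$. Comparison with $-(\beta/e)\,w\ln w$ and with $4e^{-2}\ln w$ gives

$$-\frac{B}{2\sigma}\le v\min\Big(\frac xe,\frac4{e^2}\Big).$$

The second term of $\Phi$ also has two bounds. First, $-f''=z(z-1)e^{-z}\le0.31$ with $z=xe^v$, so $\frac12[f'(-v)-f'(v)]\le0.31\,v$. Second, maximizing $[f'(-v)-f'(v)]/x$ over $x$, at $x=2v/\sinh v$, gives

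$$\frac{f'(-v)-f'(v)}2\le x\sinh v\;e^{-2v\coth v}\le e^{-2}xv .$$

The last step uses $0\le\ln(\sinh v/v)\le v\coth v-1$. Altogether,

$$-\Phi\le0.51\,v\,\min(x,1.7).$$

Next, differentiation in $t$, integration by parts and Eq. (C4) give

$$J(t)\equiv\int_0^\infty dv\,vW=\int_0^tdt'\,\frac{\ln(1/t')}{1-t'}.$$

This function is increasing and concave, so $J(t)/t$ decreases. Since $x=\beta/t$, it follows that

$$-\int_0^\infty dv\,W\Phi\le0.867\,J\big(\min(t,\beta/1.7)\big).$$

**Averaging.** The right-hand side and $g(T)=t(1-e^{-\beta/t})$ are both concave, non-decreasing functions of $t$. Jensen's inequality and $\langle t\rangle\le\frac12$ turn Eq. (C5) into

$$2\langle U\rangle\ge M(\beta)-0.867\,J\big(\min(\tfrac12,\beta/1.7)\big),\tag{C6}$$

where

$$M(\beta)=\int_0^1dw\,g+\int_1^\infty dw\,\frac N{w^2}-\frac{1-e^{-2\beta}}2 .$$

We have $M(0)=0$ and $M'=(1-e^{-\beta})/\beta+E_1(\beta)-e^{-2\beta}>0$. It is therefore enough to treat $\beta\le0.85$. The function

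$$M'+\ln\beta+\gamma_E=\int_0^1dw\Big[\frac{1-e^{-\beta w}}w+e^{-\beta w}\Big]-e^{-2\beta}$$

is concave, vanishes at $\beta=0$ and exceeds $1.29$ at $\beta=1$. It is thus at least $1.29\beta$, and integration gives

$$M\ge\beta\,[\ln(1/\beta)+0.42+0.64\beta].$$

Also, $J(t)/t+\ln t$ increases and is below $1.44$ at $t=\frac12$. Hence

$$0.867\,J(\beta/1.7)\le\beta\,[0.51\ln(1/\beta)+1.01].$$

The right-hand side of Eq. (C6) is then at least

$$\beta\,[0.49\ln(1/\beta)+0.64\beta-0.59].$$

The bracket has the minimum $0.49[1+\ln(0.64/0.49)]-0.59>0.03$. Thus $\langle U\rangle>0$, and Eq. (C1) proves Eq. (24).
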